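\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\p}{\mathbf{p}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\tw}{\tilde{\omega}}
\newcommand{\tJ}{\tilde{J}}

\begin{document}

\title{Thermodynamic limits of multiple Maxwell demons\\ on biased and correlated tapes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Molecular machines often work in series, and a row of Maxwell demons acting on one tape is a simple model of such an assembly line. A numerical study that neglects the correlations written on the tape found that the efficiency of identical demons saturates at its long-cycle value. We keep all correlations and allow arbitrary passive demons, with any finite number of states, any rates obeying detailed balance and any interaction times. For independent incoming bits we obtain the exact maximum work and efficiency of $N$ demons, and show that internal memory does not raise them. Three-state demons with graded biases pass the saturation value and approach unit efficiency as $1/N$ at any fixed cycle time. Our main result concerns correlated tapes. The entropy that a tape gains when neighboring cells are shuffled can be changed only at a proportional cost in dissipation, with a constant independent of the number of demons and of their memory. Consequently, assembly lines can approach the full free energy of a stationary ergodic tape if and only if its symbols are independent. No line of single-bit demons extracts more than $70.5\%$ of the Landauer value from an alternating tape. On a correlated binary Markov tape, the best lines that hold $m$ bits at a time fall short by an amount of exact order $1/m$ per bit.
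\end{abstract}

\section{Introduction}\label{sec:intro}

The work of Szilard, Landauer and Bennett \cite{szilard,landauer,bennett} resolved the paradox of Maxwell's demon by counting the entropy of its memory. Mandal and Jarzynski \cite{mj} turned this accounting into a solvable machine, which lifts a weight while randomizing a stream of bits. For such machines the work per bit, in units of $k_BT$, cannot exceed the increase in the entropy rate of the tape \cite{dj,bmc16,merhav17}. A binary tape with entropy rate $h$ therefore holds a free energy $\ln2-h$ per bit, stored partly in the bias of single bits and partly in the correlations between them. Ratchets with memory can draw on the correlations \cite{bmc17}, and with quasistatic external control they can do so without loss \cite{bmc18}. A passive demon, however, only relaxes in continuous time while it touches a bit. Stopnitzky, Still, Ouldridge and Altenberg \cite{stop} showed that this restriction excludes many designs, and reported low efficiencies for passive machines fed with alternating bits. For a single demon, relaxation is also known to impose a loss given by a relative entropy between bit distributions \cite{sms,ccm}.

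An assembly line might remove these losses, since it divides one large change into many small ones. Dutta \cite{dutta} studied $N$ Mandal--Jarzynski demons in series, treating the input of each demon as a stream of independent bits. For identical demons he found numerically that the engine region of the phase diagram stays fixed, and that the efficiency grows with $N$ up to the value reached by one demon at long cycle times. Merhav \cite{merhav26} recently showed that graded cascades of memoryless ratchets extract the full free energy of a sequence, provided that each ratchet couples to a segment of $m$ bits and $m\to\infty$. He left open the capacity at fixed $m$ and fixed memory. A fully equilibrating memoryless cascade is a step-equilibration process, whose least dissipation is known \cite{nulton,pw,ansb}. These works do not determine whether memory improves a line of given length, or whether enough demons with enough memory can make up for a short segment.

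We show that memory does not improve a line fed with independent bits, and that length and memory together cannot make up for a short segment. The second statement is the main result, Eq.~\eqref{eq:main}. To our knowledge it is the first bound on work from a correlated tape that stays strictly below the free energy for unlimited memory and an unlimited number of demons. Its proof compares the tape with a shuffled copy. Kolchinsky and Wolpert \cite{kw} used symmetrized distributions to strengthen the second law for dynamics with an exact symmetry. A demon has no such symmetry, because it visits the cells in order. The new step is to bound the effect of this ordering by the dissipation, using the relaxation inequality of Shiraishi and Saito \cite{ss}.

We first define the model. We then prove the saturation for identical demons with all correlations retained, and find the optimum over non-identical demons. Finally we turn to correlated input tapes.

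\section{Model of a demon}\label{sec:model}

The demon of Ref.~\cite{mj} has three states $A$, $B$ and $C$. Together with the bit in contact it forms the chain
\[
A0\leftrightarrow B0\leftrightarrow C0\leftrightarrow A1\leftrightarrow B1\leftrightarrow C1 .
\]
The jump $C0\to A1$ has rate $1-\epsilon$, its reverse has rate $1+\epsilon$, and the other rates equal one. The \emph{bias parameter} is $\epsilon=\tanh(E/2)$, where $E$ is the work delivered when a bit flips from 0 to 1. Energies are measured in units of $k_BT$ throughout. In equilibrium the demon is uniformly distributed and independent of the bit, whose distribution is $\pi_\epsilon=\big(\frac{1+\epsilon}{2},\frac{1-\epsilon}{2}\big)$. We describe a bit distribution $\p$ by its \emph{excess parameter} $\delta=\p(0)-\p(1)$. What we prove for this demon holds equally for the two-state version in Ref.~\cite{dutta}.

Our bounds apply to a wider class, which is also the class considered in Ref.~\cite{merhav26}. The tape has $M$ cells, each holding one of $q$ symbols. Single bits correspond to $q=2$, and non-overlapping segments of $m$ bits to $q=2^m$. A \emph{passive demon} has a finite set of states $d$, an energy $E(d,x)$ depending on $d$ and on the symbol $x$ in contact, and a rate matrix $R$ that obeys detailed balance with respect to $e^{-E}$. It visits the cells in order and keeps its state between visits. Each visit, called a \emph{step}, applies $P=\exp(Rt)$ to the pair $(d,x)$. A \emph{line} consists of $N$ such demons, each with its own states, energies, rates, time $t$ and initial condition. Steps involving different demons and different cells commute. We may therefore let each demon finish the whole tape before the next one starts.

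Let $\omega$ denote the configuration of all demons and all cells. A step changes its distribution from $\nu$ to $\nu'=P\nu$. The work delivered and the entropy produced are
\begin{equation}\label{eq:step}
W_{\rm step}=\langle E\rangle_{\nu'}-\langle E\rangle_{\nu},\qquad
\sigma_{\rm step}=S(\nu')-S(\nu)-W_{\rm step},
\end{equation}
where $S$ is the Shannon entropy in nats. We write $D$ for relative entropy and $I$ for mutual information, and use their standard properties \cite{ct}. Detailed balance gives
\begin{equation}\label{eq:path}
\sigma_{\rm step}=\sum_{\omega,\omega'}\nu(\omega)P(\omega'|\omega)\,
\ln\frac{\nu(\omega)P(\omega'|\omega)}{\nu'(\omega')P(\omega|\omega')} .
\end{equation}
This is the relative entropy of two joint distributions, both linear in $\nu$. Hence $\sigma_{\rm step}$ is nonnegative and convex in $\nu$.

We also need the inequality of Shiraishi and Saito \cite{ss},
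\begin{equation}\label{eq:ss}
\sigma_{\rm step}\ge D(\nu\|\nu') .
\end{equation}
Their argument applies to the full configuration. Write Eq.~\eqref{eq:path} for the first half of the step, with $Q=\exp(Rt/2)$ in place of $P$. The two joint distributions then have $\omega$-marginals $\nu$ and $Q(Q\nu)=\nu'$. By data processing the first half produces at least $D(\nu\|\nu')$, and the second half produces a nonnegative amount.

Let $w$ and $\sigma$ be the total work and entropy production of the line per cell. Let $h_n$ be the entropy per cell of the tape after demon $n$, and $\p_n$ the distribution of a uniformly chosen cell of that tape. The index $n=0$ refers to the input. For a given line all per-cell quantities are bounded, and we let $M\to\infty$ along a subsequence on which they converge. Every statement below holds for every such subsequence, so no assumption about steady states is needed. The entropy of the demons does not grow with $M$, and summing Eq.~\eqref{eq:step} gives
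\begin{equation}\label{eq:balance}
w=h_N-h_0-\sigma .
\end{equation}
As in Ref.~\cite{dutta}, we put $\Delta S=S(\p_N)-S(\p_0)$. The efficiency is $\eta_I=w/\Delta S$ for an engine ($w>0$, $\Delta S>0$) and $\eta_E=\Delta S/w$ for an eraser ($w<0$, $\Delta S<0$).

\section{Multiple identical demons}\label{sec:identical}

A three-state demon correlates its outgoing bits \cite{mj}, so the bit distributions $\p_n$ need not obey a closed recursion. We follow the free energy of the whole tape instead. For a tape distribution $\mu$, with entropy $h$ per bit and mean bit distribution $\p$, define
\begin{equation}\label{eq:f}
f_\epsilon=\lim\frac1M D(\mu\|\pi_\epsilon^{\otimes M})
=-h-\sum_x\p(x)\ln\pi_\epsilon(x)\ \ge\ D(\p\|\pi_\epsilon).
\end{equation}
The inequality follows from $h\le S(\p)$. Let $\pi$ be the equilibrium of the six composite states and set
\[
\gamma=\min_{y,z}\frac{P(z|y)}{\pi(z)} .
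\]
The chain is irreducible and $P$ is invertible, so $0<\gamma<1$ for $0<t<\infty$. Moreover $\gamma$ is continuous in $\epsilon$. We claim that \emph{for every incoming tape, however correlated, one three-state demon contracts the free energy:}
\begin{equation}\label{eq:contract}
f_\epsilon^{\rm out}\le(1-\gamma)f_\epsilon^{\rm in}.
\end{equation}

To prove this, let $F_j$ be the relative entropy of this demon and the tape after $j$ steps. The reference distribution is a uniform demon times $\pi_\epsilon^{\otimes M}$, which every step preserves. Use the Doeblin decomposition $P=\gamma\Pi+(1-\gamma)P'$. Here $\Pi$ replaces $(d,x_j)$ by a fresh sample from $\pi$, and $P'$ is a stochastic matrix that preserves $\pi$. The map $P'$ does not increase the relative entropy. The map $\Pi$ lowers it by the conditional relative entropy of $(d,x_j)$ given all the other cells. Convexity therefore gives
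\[
F_{j-1}-F_j\ \ge\ \gamma\,D\big((d,x_j)\,|\,x_{i\ne j}\,\big\|\,\pi\big)
\ \ge\ \gamma\,D\big(x_j\,|\,x_{j+1},\dots,x_M\,\big\|\,\pi_\epsilon\big),
\]
where the conditional distributions are taken just before step $j$ and averaged over the conditions. At that moment the cells $j,\dots,M$ still have their incoming distribution. By the chain rule the right side sums to $\gamma D(\mu^{\rm in}\|\pi_\epsilon^{\otimes M})$. We also have $F_0\le D(\mu^{\rm in}\|\pi_\epsilon^{\otimes M})+\ln3$ and $F_M\ge D(\mu^{\rm out}\|\pi_\epsilon^{\otimes M})$. Dividing by $M$ proves Eq.~\eqref{eq:contract}.

Now feed $N$ identical demons with independent bits of excess $\delta$. Equations \eqref{eq:f} and \eqref{eq:contract} give
\begin{equation}\label{eq:sat}
D(\p_N\|\pi_\epsilon)\le(1-\gamma)^N D(\p_0\|\pi_\epsilon).
\end{equation}
The work is $w=E(\delta-\delta_N)/2$, where $\delta_N$ is the outgoing excess. By Eq.~\eqref{eq:sat}, $\delta-\delta_N$ has the sign of $\delta-\epsilon$. Thus the engine region is $\epsilon(\delta-\epsilon)>0$ for every $N$ and $t$. By Pinsker's inequality $\delta_N$ tends to $\epsilon$ exponentially in $N$, so $w$ and $\Delta S$ tend to their long-cycle values. This establishes, without the independence approximation, the fixed engine region and the saturation reported in Ref.~\cite{dutta}.

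\section{Multiple non-identical demons}\label{sec:nonidentical}

\subsection{Demons with any number of states}\label{sec:any}

The chained relative entropy \cite{pw} is
\[
C_k(\p,\p')=\inf\sum_{n=1}^kD(\mathbf r_{n-1}\|\mathbf r_n),\qquad \mathbf r_0=\p,\quad \mathbf r_k=\p',
\]
with the infimum taken over the intermediate distributions. Let $\mathbf u$ be the uniform distribution. \emph{Every line of $N$ passive demons fed with independent symbols obeys}
\begin{equation}\label{eq:iid}
w\le\Delta S-C_N(\p_0,\p_N),
\end{equation}
\emph{and the supremum of the work over all such lines is}
\begin{equation}\label{eq:wmax}
w_N^{\max}=\ln q-S(\p_0)-C_{N+1}(\p_0,\mathbf u).
\end{equation}

Consider the step in which demon $n$ visits cell $j$. By Eq.~\eqref{eq:ss} and data processing, its entropy production is at least the relative entropy between the distributions of that cell before and after the step. Averaging over $j$ with joint convexity, and summing over $n$, gives
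\[
\sigma\ge\sum_{n=1}^N D(\p_{n-1}\|\p_n).
\]
The intermediate tapes need not be independent for this to hold. Equation \eqref{eq:iid} now follows from Eq.~\eqref{eq:balance}, since $h_0=S(\p_0)$ and $h_N\le S(\p_N)$. Substituting $S(\p_N)=\ln q-D(\p_N\|\mathbf u)$ shows that $w$ is at most the right side of Eq.~\eqref{eq:wmax}.

For the converse we use the standard step-equilibration construction \cite{nulton,merhav26}. Take positive distributions $\mathbf r_1,\dots,\mathbf r_N$ and $\mathbf r_0=\p_0$. Give demon $n$ a single state, the energy $-\ln\mathbf r_n(x)$ and irreducible rates. As $t\to\infty$ its work per cell tends to
\begin{equation}\label{eq:stage}
S(\mathbf r_n)-S(\mathbf r_{n-1})-D(\mathbf r_{n-1}\|\mathbf r_n).
\end{equation}
For bits, a three-state demon with $\pi_{\epsilon_n}=\mathbf r_n$ has the same limit. When the endpoint is positive, restricting to positive intermediates does not change $C_k$, since we may mix each of them with a little of $\mathbf u$. Summing Eq.~\eqref{eq:stage} and optimizing proves Eq.~\eqref{eq:wmax}. It also shows that Eq.~\eqref{eq:iid} is approached for every positive $\p_N$.

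Memory is therefore of no use on independent input, and the best efficiencies for given incoming and outgoing distributions are
\begin{equation}\label{eq:eta}
\eta_I^{\max}=1-\frac{C_N(\p_0,\p_N)}{\Delta S},\qquad
\eta_E^{\max}=\left[1+\frac{C_N(\p_0,\p_N)}{|\Delta S|}\right]^{-1}.
\end{equation}
The first formula applies whenever it is positive. For $N=1$ and output $\pi_\epsilon$ these are the saturation values of Ref.~\cite{dutta}, and Eq.~\eqref{eq:iid} has the form found for a simplified single demon in Ref.~\cite{sms}. An infinite line of identical three-state demons thus does only as well as the best single demon with the same output. For bits with $|\delta|,|\delta_N|<1$, the known expansion of $C_N$ \cite{nulton,pw,ansb} reads
\[
C_N=\frac{(\arcsin\delta-\arcsin\delta_N)^2}{2N}+O(N^{-2}),
\]
so the optimal efficiencies tend to one.

For any $q$ and $\p$, the path $\mathbf r_n=(1-n/k)\p+(n/k)\mathbf u$ has $D(\mathbf r_{n-1}\|\mathbf r_n)\le\chi^2(\mathbf r_{n-1}\|\mathbf r_n)\le q/(kn)$. Hence $C_k(\p,\mathbf u)\le q(1+\ln k)/k\to0$. The work in Eq.~\eqref{eq:stage} depends only on single-cell distributions. Long lines therefore approach the work $\ln q-S(\p_0)$ on \emph{any} stationary tape.

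\subsection{Demons with three states}\label{sec:three}

Long cycles are not needed to reach the order $1/N$. Fix any $t>0$ and an independent input with $|\delta|<1$. Put $E_0=\ln[(1+\delta)/(1-\delta)]$ and choose a final value $E_*$. Give the $n$th three-state demon the energy $E_n=E_0+n(E_*-E_0)/N$ and the corresponding bias $\epsilon_n$. Let $\gamma>0$ be the minimum of the constant in Eq.~\eqref{eq:contract} over energies between $E_0$ and $E_*$, and set $s=\sqrt{1-\gamma}$. \emph{With all correlations included,}
\begin{equation}\label{eq:graded}
0\le\Delta S-w\le\frac{1+s}{1-s}\,\frac{(E_*-E_0)^2}{8N},\qquad
|\delta_N-\tanh(E_*/2)|\le\frac{s}{1-s}\,\frac{|E_*-E_0|}{2N}.
\end{equation}

Let $b_n^2$ and $a_n^2$ be the values of $f_{\epsilon_n}$ before and after demon $n$, with $a_n,b_n\ge0$ and $a_0=0$. Write $\Delta=(E_*-E_0)/N$ and $c=|\Delta|/\sqrt8$. From Eq.~\eqref{eq:f},
\[
b_n^2-a_{n-1}^2=D(\pi_{\epsilon_{n-1}}\|\pi_{\epsilon_n})+\big[\p_{n-1}(1)-\pi_{\epsilon_{n-1}}(1)\big]\Delta .
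\]
The first term is at most $\Delta^2/8$, because the variance of a bit is at most $1/4$. By Pinsker's inequality the bracket is at most $a_{n-1}/\sqrt2$ in absolute value. Hence $b_n\le a_{n-1}+c$. Equation \eqref{eq:contract} gives $a_n\le sb_n$, so by induction $a_n\le sc/(1-s)$. Pinsker's inequality at $n=N$ now yields the second part of Eq.~\eqref{eq:graded}.

The entropy production of demon $n$ per bit is $b_n^2-a_n^2$. Therefore
\[
\sigma+a_N^2=\sum_{n=1}^N(b_n^2-a_{n-1}^2)\le N\left(c^2+\frac{2sc^2}{1-s}\right)=Nc^2\,\frac{1+s}{1-s}.
\]
Finally, $\Delta S-w=\sigma+S(\p_N)-h_N$, and $0\le S(\p_N)-h_N\le a_N^2$ by Eq.~\eqref{eq:f}. This proves the first part.

Whenever $|E_*|\ne|E_0|$, the efficiency of this engine or eraser is thus $1-O(1/N)$ at every fixed cycle time. By Eq.~\eqref{eq:eta}, no passive line has a smaller order of loss.

\section{Multiple demons on a correlated tape}\label{sec:correlated}

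\subsection{Shuffling entropy}\label{sec:shuffle}

Divide the tape into consecutive blocks of $L$ cells. Let $\Sh$ permute the cells of each block uniformly at random, independently in different blocks. Any leftover cells at the end stay in place. The \emph{shuffling entropy} of a tape is
\[
\Phi_L=\lim\frac1M\big[S(\Sh\mu)-S(\mu)\big].
\]
It is nonnegative by concavity of the entropy, and it vanishes for independent, identically distributed symbols. We show that it can change only through dissipation. \emph{For every input tape, every line of passive demons and every $L\ge2$,}
\begin{equation}\label{eq:conserve}
-(1+\kappa_L)\,\sigma\ \le\ \Phi_L^{\rm out}-\Phi_L^{\rm in}\ \le\ \kappa_L\,\sigma,
\end{equation}
\emph{where $\kappa_2=\ln2$ and $\kappa_L=L^2$ for $L\ge3$.}

The bound is linear in $\sigma$, and this is why it survives $N\to\infty$. The bias of a bit changes by about the square root of the dissipation of a demon, so $N$ demons can change it by a finite amount at total cost $1/N$. Equation \eqref{eq:conserve} rules out such a gain for $\Phi_L$.

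For the proof, fix one demon and one block, and number the cells of the block $1,\dots,L$. Let $\nu_0$ be the distribution of the full configuration before the demon enters the block, and $\nu_j$ the distribution after it has visited cell $j$. Let $\sigma_j$ be the entropy production of that step. Let $W_B$ and $\sigma_B=\sum_j\sigma_j$ be the work and entropy production of the $L$ steps together. The shuffle acts on configurations by leaving the demons unchanged. It suffices to show that
\begin{equation}\label{eq:block}
W_B-\kappa_L\sigma_B\ \le\ S(\Sh\nu_L)-S(\Sh\nu_0)\ \le\ W_B+(1+\kappa_L)\sigma_B .
\end{equation}
Indeed, summing over all blocks and demons makes the middle term telescope. Dividing by $M$ and subtracting $h_N-h_0=w+\sigma$ then gives Eq.~\eqref{eq:conserve}, because the entropy of the demons is negligible. A step at a leftover cell commutes with $\Sh$, so it obeys Eq.~\eqref{eq:block} by the nonnegativity and convexity of $\sigma_{\rm step}$.

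To prove Eq.~\eqref{eq:block}, choose a position $J$ uniformly from $\{1,\dots,L\}$. Given $J=j$, draw $\omega$ from $\nu_{j-1}$ and apply step $j$ to obtain $\omega'$, which has distribution $\nu_j$. Independently draw a shuffle $\Theta$ of the whole tape. Put
\[
\tw=\Theta\omega,\qquad \tw'=\Theta\omega',\qquad \tJ=\Theta(J),
\]
so that $\tJ$ is the position to which the visited cell is moved. We compute the entropy change from $\tw$ to $\tw'$ in two ways.

First condition on $J$. Given $J=j$, the distributions of $\tw$ and $\tw'$ are $\Sh\nu_{j-1}$ and $\Sh\nu_j$. The average over $j$ telescopes:
\begin{equation}\label{eq:givenJ}
L\big[S(\tw'|J)-S(\tw|J)\big]=S(\Sh\nu_L)-S(\Sh\nu_0).
\end{equation}

Next condition on $\tJ$. Given $\tJ=k$, the configuration $\tw'$ arises from $\tw$ by an ordinary step of the demon at cell $k$, whatever the values of $J$ and $\Theta$. The initial distribution of this step is a mixture of the permuted distributions $\theta\nu_{j-1}$ with $\theta(j)=k$. A step at cell $\theta(j)$ applied to $\theta\nu_{j-1}$ has the same work and entropy production as the original step $j$. Work is linear in the initial distribution, while entropy production is nonnegative and convex. Averaging Eq.~\eqref{eq:step} over $k$ therefore gives
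\begin{equation}\label{eq:givenJt}
L\big[S(\tw'|\tJ)-S(\tw|\tJ)\big]=W_B+\tilde\sigma,\qquad 0\le\tilde\sigma\le\sigma_B .
\end{equation}

The two conditionings differ by
\[
S(\tw|J)-S(\tw|\tJ)=I(\tJ;\tw)-I(J;\tw).
\]
Both terms on the right lie between $0$ and $I(J;\omega)$. For $I(J;\tw)$ this is data processing. For $I(\tJ;\tw)$, note that $\tJ$ is uniform given $\Theta$, so
\[
I(\tJ;\tw)\le I(\tJ;\omega,\Theta)=I(\tJ;\omega\,|\,\Theta)=I(J;\omega).
\]
The same holds with $\omega'$ in place of $\omega$. Subtracting Eq.~\eqref{eq:givenJt} from Eq.~\eqref{eq:givenJ}, we obtain
\begin{equation}\label{eq:clock}
\big|S(\Sh\nu_L)-S(\Sh\nu_0)-W_B-\tilde\sigma\big|\le L\big[I(J;\omega)+I(J;\omega')\big].
\end{equation}
The right side measures how well the configuration reveals the position of the demon within the block. It remains to bound it by $\kappa_L\sigma_B$.

For $L=2$ we have $I(J;\omega)=\sum_\omega\nu_1\,\phi(\nu_0/\nu_1)$ and $D(\nu_0\|\nu_1)=\sum_\omega\nu_1\,\psi(\nu_0/\nu_1)$, with
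\[
\phi(y)=\frac y2\ln\frac{2y}{1+y}+\frac12\ln\frac{2}{1+y},\qquad \psi(y)=y\ln y-y+1 .
\]
The function $g=\frac{\ln2}{2}\psi-\phi$ satisfies $g(0)=g(1)=g'(1)=0$ and
\[
g''(y)=\frac1{2y}\left(\ln2-\frac1{1+y}\right).
\]
Put $y_0=1/\ln2-1<1$. On $[y_0,\infty)$ the function $g$ is convex with a double zero, hence nonnegative. On $[0,y_0]$ it is concave with nonnegative end values, hence again nonnegative. With Eq.~\eqref{eq:ss} this gives $I(J;\omega)\le\frac{\ln2}{2}\sigma_1$, and likewise $I(J;\omega')\le\frac{\ln2}{2}\sigma_2$. The right side of Eq.~\eqref{eq:clock} is thus at most $\sigma_B\ln2$.

For $L\ge3$ we use the logarithmic Sobolev inequality of Chen and Sheu \cite{cs}. For a real function $v$ on a cycle of even length $\ell\ge4$, it states that
\[
\mathrm{Ent}(v^2)\le\frac{1}{\ell\,[1-\cos(2\pi/\ell)]}\sum_{i\in\mathbb Z_\ell}(v_{i+1}-v_i)^2 .
\]
Here $\mathrm{Ent}(G)=\overline{G\ln G}-\overline G\ln\overline G$, and the bar is the uniform average. Apply this with $\ell=2L$ to the reflected sequence $v_1,\dots,v_L,v_L,\dots,v_1$. Since $1-\cos(\pi/L)\ge2/L^2$, we find
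\[
L\,\mathrm{Ent}(v^2)\le\frac{L^2}{2}\sum_{j=1}^{L-1}(v_{j+1}-v_j)^2 .
\]
Take $v_j=\sqrt{\nu_{j-1}(\omega)}$ and sum over $\omega$. The left side becomes $L\,I(J;\omega)$. On the right,
\[
\sum_\omega\big(\sqrt{\nu_j}-\sqrt{\nu_{j-1}}\big)^2\le D(\nu_{j-1}\|\nu_j)\le\sigma_j
\]
by the Hellinger bound on relative entropy and Eq.~\eqref{eq:ss}. Hence $L\,I(J;\omega)\le L^2\sigma_B/2$. The same bound holds for $\omega'$. This proves Eq.~\eqref{eq:block}, and with it Eq.~\eqref{eq:conserve}.

\subsection{Maximum work}\label{sec:maxwork}

Let the input be stationary, with entropy rate $h$ and shuffling entropy $\Phi_L$. \emph{Every line of passive demons, of any length and any memory, obeys}
\begin{equation}\label{eq:main}
w\ \le\ \ln q-h-\frac{\Phi_L}{1+\kappa_L}\qquad\text{for all }L\ge2 .
\end{equation}
\emph{If the input is also ergodic, the supremum of $w$ over all lines equals the free energy $\ln q-h$ if and only if the incoming symbols are independent.}

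The shuffled output has entropy at most $\ln q$ per cell, so $h_N\le\ln q-\Phi_L^{\rm out}$. Equation \eqref{eq:balance} and the left inequality in Eq.~\eqref{eq:conserve} then give
\begin{equation}\label{eq:tradeoff}
w\le\ln q-h-\Phi_L+\kappa_L\sigma .
\end{equation}
Equation \eqref{eq:balance} also gives $w\le\ln q-h-\sigma$. Multiplying this by $\kappa_L$ and adding it to Eq.~\eqref{eq:tradeoff} eliminates $\sigma$ and proves Eq.~\eqref{eq:main}.

Independent symbols allow the full free energy by Sec.~\ref{sec:any}. For the converse, let $\hat\p$ be the empirical distribution of the symbols in one block. Given the symbol counts of all blocks, the shuffled tape is uniform over all arrangements with those counts. A block has at least $(L+1)^{-q}e^{LS(\hat\p)}$ arrangements \cite{ct}. Therefore
\[
h+\Phi_L\ge\big\langle S(\hat\p)\big\rangle-\frac{q\ln(L+1)}{L}.
\]
By the ergodic theorem the right side tends to $S(\p_0)$, so
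\begin{equation}\label{eq:large}
\liminf_{L\to\infty}\Phi_L\ge S(\p_0)-h .
\end{equation}
A stationary sequence has $h<S(\p_0)$ unless its symbols are independent. For a correlated ergodic tape some $\Phi_L$ is therefore positive, and Eq.~\eqref{eq:main} gives a gap common to all lines. This completes the proof.

Equations \eqref{eq:tradeoff} and \eqref{eq:large} also describe nearly reversible operation. Along any sequence of lines with $\sigma\to0$ on a fixed ergodic input,
\[
\limsup w\le\ln q-S(\p_0).
\]
This is the free energy of the bias alone. Some work can be drawn from correlations \cite{stop}, but the amount vanishes with the dissipation.

\subsection{Markov tapes}\label{sec:markov}

Consider unbiased bits forming a stationary Markov chain, in which each bit repeats its predecessor with probability $(1+r)/2$. Let $h$ now be the entropy rate per bit. The free energy $F=\ln2-h$ lies entirely in the correlations. Let $w_m^*$ be the supremum of the work per bit over all lines whose cells are segments of $m$ bits. \emph{For all $m\ge1$ and $-1\le r\le1$,}
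\begin{equation}\label{eq:markov}
\frac{1-r^m}{4(1+\ln2)}\,\frac Fm\ \le\ F-w_m^*\ \le\ \frac Fm .
\end{equation}

The right inequality comes from the memoryless cascade of Ref.~\cite{merhav26} and Sec.~\ref{sec:any}. A segment has entropy $\ln2+(m-1)h$, so that cascade approaches the work $(m-1)F$ per segment.

For the left inequality take $L=2$. Let $X_k$ be the $k$th pair of segments, $\Theta_k$ its random swap and $Y_k$ the shuffled pair. The earlier $Y$'s are functions of the earlier $X$'s and of independent swaps. Hence
\[
S(Y_k|Y_{<k})\ge S(Y_k|X_{<k})=S(X_k|X_{<k})+I(\Theta_k;Y_k|X_{<k}).
\]
For $k>1$, let $z$ be the last bit before $X_k$, and keep only the first bit of each segment of $Y_k$. These two bits differ with probability $(1-r^m)/2$, independently of $X_{<k}$ and $\Theta_k$. When they differ, the first equals $z$ with probability $(1+r)/2$ if there was no swap, and $(1-r)/2$ if there was one. In that event they carry the information $\ln2-h=F$ about $\Theta_k$. Thus
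\[
I(\Theta_k;Y_k|X_{<k})\ge\frac{(1-r^m)F}{2}.
\]
Summing over $k$ gives $\Phi_2\ge(1-r^m)F/4$ per segment. Equation \eqref{eq:main}, divided by $m$, completes the proof.

For $0<|r|<1$ the shortfall is therefore of exact order $1/m$. The two sides of Eq.~\eqref{eq:markov} differ by a factor tending to $4(1+\ln2)\approx6.8$. Unlimited memory can reduce the shortfall of long memoryless cascades by at most a constant factor. For the alternating tape $0101\ldots$ of Refs.~\cite{bmc17,stop}, setting $r=-1$ and $m=1$ gives
\[
w\le\left[1-\frac1{2(1+\ln2)}\right]\ln2<0.705\,\ln2
\]
for any number of passive single-bit demons with any number of states.

\section{Conclusion}\label{sec:conclusion}

We have analyzed lines of passive Maxwell demons without neglecting the correlations on the tape. Identical three-state demons saturate exponentially fast at the long-cycle efficiency of one demon. On independent input, the optimum over all $N$-demon lines is given exactly by Eqs.~\eqref{eq:wmax} and \eqref{eq:eta}, and graded three-state demons attain its $1/N$ order at any cycle time. On correlated ergodic input a finite part of the free energy is out of reach of every line, because the shuffling entropy changes at most in proportion to the dissipation. The right inequality in Eq.~\eqref{eq:conserve} shows that writing such correlations is irreversible as well.

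We have not determined the exact maximum work for a correlated tape, and we do not claim that the constants $\kappa_L$ are optimal. The bounds rely on Eq.~\eqref{eq:ss}, so they do not cover externally driven demons or general discrete-time ratchets. They apply to models of enzymatic and sensory assembly lines in which each stage relaxes under detailed balance while bound to one unit of its substrate.

\end{document}
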